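\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Convergence domain and decay rates for\\ a two dimensional reflecting random walk\\ without skip free or moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary distribution of a Markov chain on the integer quadrant whose jump distributions converge at infinity. The main example is a reflecting random walk whose jumps may be unbounded in every direction and need not have any moments. We find the convergence parameter of the marginal distribution in each nonnegative direction, and we describe the convergence domain of the moment generating function. Both are read off from one convex set. We also give conditions for the tail decay rates to exist. For the reflecting random walk with a light tailed stationary distribution, we obtain a necessary and sufficient condition for their existence in all directions. This extends the rough asymptotics of Kobayashi and Miyazawa \cite{KM}, and uncovers a regime, absent from their formula, in which a single jump from the boundary determines the tail. As an application, we solve the decay rate problem for a two node network with arbitrary arrival and service batches.
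\end{abstract}

\noindent{\bf AMS classification:} Primary 60K25, 60J10; Secondary 60F10, 60G50.

\noindent{\bf Keywords:} reflecting random walk, asymptotically homogeneous chain, stationary distribution, convergence domain, decay rate, big jump, batch service.

\section{Introduction}

The queue lengths in a network with two nodes often form a Markov chain on $\Z_+^2$ that moves as a random walk away from the axes. Its stationary distribution is rarely available in closed form, so one asks how fast its tails vanish. Let $L$ be a random vector with this distribution. We are concerned with the convergence domain $\D$ of $E(e^{\br{\theta,L}})$ and with the decay rates
\[
-\lim_{t\to\infty}\frac1t\log P(\br{c,L}\ge t),\qquad c\ge0 .
\]

Borovkov and Mogul'ski\u\i\ \cite{BM} developed a large deviations theory for partially homogeneous chains under exponential moment conditions. Miyazawa \cite{M09} gave a geometric description of the decay rates for skip free walks. Kobayashi and Miyazawa \cite{KM} derived $\D$ and the decay rates in all directions for the double $M/G/1$-type process, whose upward jumps may be unbounded. For the same process, Ignatiouk-Robert \cite{IR} obtained the domain and exact asymptotics. She assumes that the generating functions of all jumps are finite near the set on which that of the interior jump is at most one. Markov modulated skip free walks are treated in \cite{M15,Oz}. Chains whose jump distributions only converge at infinity have been studied on the line \cite{BK,DKW}, and Korshunov \cite{Ko} has announced work on the quadrant under Cram\'er type conditions. Two restrictions remain in this literature.
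\begin{itemize}
\item[(a)] The jumps must have so many exponential moments that a single large jump never matters.
\item[(b)] The formulas for $\D$ require a nonzero drift, exact homogeneity, and downward jumps of size at most one.
\end{itemize}

The purpose of this paper is to remove both. We introduce a convex set $K$ that is cut out by three kinds of constraint: one from the interior random walk, one from each axis, and the finiteness of the generating functions of the jumps. Theorem \ref{t:domain} obtains $\D$ and all convergence parameters from $K$, with no classification into cases. Theorems \ref{t:axis} and \ref{t:marg} give the corresponding tail asymptotics.

The third constraint does not appear in \cite{KM}. It can be active under the conditions stated there, and then the decay rates need not even exist (Example \ref{ex}). The reason is that a long displacement through the interior or along an axis can be assembled from many moderate jumps, which smooths out irregular tails. A jump away from the boundary cannot be repeated in this way. Theorem \ref{t:iff} says exactly when the decay rates of a reflecting random walk exist in all directions, provided its stationary distribution has a light tail.

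We do not use the functional equation for the generating functions. Finiteness comes from a drift inequality over several steps, built from the processes that remain when an axis is removed. This idea is taken from the stability theory in \cite{FMM}, and is combined with a geometric drift condition as in \cite{MT}. For the converse, we use the truncation device from the proof of Cram\'er's theorem (see \cite{DZ}) and a maximum principle in the plane, Lemma \ref{l:lift}, which is the main new tool.

There are six sections. Section 2 introduces the model, and Section 3 states the results, which are proved in Section 4. Section 5 treats a network with batch services, and Section 6 lists what is left open. Four technical lemmas are proved in the appendix.

\section{Asymptotically homogeneous chain}

Let $S=\Z_+^2$. Inequalities between vectors, weak or strict, are meant in each coordinate. We write $|x|$ for the maximum norm, $[x]_+$ for the coordinatewise positive part, and $e_1,e_2$ for the unit vectors. The letter $\lambda$ always denotes a number in $(0,1)$, and $C$ denotes finite constants.

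Let $\{L(n)\}$ be a Markov chain on $S$ with transition probabilities $p(x,y)$, and let $\mu_x(w)=p(x,x+w)$ be its jump distribution at $x$. Give $\ol S=(\Z_+\cup\{\infty\})^2$ its natural compact topology. We assume:
\begin{itemize}
\item[(i)] The chain is irreducible and has a stationary distribution $\nu$.
\item[(ii)] The family $\{\mu_x\}$ extends to $x\in\ol S$ in such a way that each $\mu_x$ is a probability distribution on $\Z^2$ and $\mu_x(w)$ is continuous in $x$ for each $w$.
\end{itemize}
For $x\in\ol S$, let $P_x$ govern the process $\{W(n)\}$ that starts at $W(0)=0$ and whose next increment has distribution $\mu_{x+W(n)}$, where $\infty+m=\infty$. If $x\in S$, then $x+W(n)$ is the original chain started at $x$. If $x=(\infty,\infty)$, then $W$ is a random walk, and we denote its step by $X$. If $x=(\infty,j)$, then $W$ is a Markov additive process, and we call $j+W_2(n)$ its level.

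The probability of each finite path is continuous in $x$. By Scheff\'e's lemma, the law of $W(n)$ under $P_x$ is therefore continuous in $x\in\ol S$ in total variation. We often combine this with the following consequence of stationarity:
\begin{equation}\label{e:stat}
\nu(x+w)\ge\nu(x)P_x(W(n)=w),\qquad x\in S .
\end{equation}

Put $\gamma(\theta)=E(e^{\br{\theta,X}})\in(0,\infty]$ and
\[
\Gamma=\{\theta\in\R^2;\ \gamma(\theta)\le1\},\qquad
M=\{\theta\in\R^2;\ E_x(e^{\br{\theta,L(1)}})<\infty\text{ for all }x\in S\}.
\]
Both sets are convex and contain $0$. The set $M$ is a lower set, that is, $\theta\le\theta'\in M$ implies $\theta\in M$. The remaining assumptions are:
\begin{itemize}
\item[(iii)] $X$ is not concentrated on a line through the origin, and $P(X_k>0)>0$ for $k=1,2$. For each $x\in\ol S$ and each $N$, there is an $n$ with $P_x(x+W(n)\ge(N,N))>0$.
\item[(iv)] For each $\theta\in\Gamma\cap M$, there is a $C$ with $E_x(e^{\br{\theta,L(1)}})\le C(1+e^{\br{\theta,x}})$ for all $x\in S$.
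\end{itemize}
Condition (iv) does not ask for any moment to be finite. It asks that the finite ones be uniform in $x$, and it is automatic for the models of Sections 2.2 and 5. In Theorem \ref{t:axis} only, we also need irreducibility of the limit processes:
\begin{itemize}
\item[(v)] If $x\in\ol S$, $w\in\Z^2$ and $x+w\in\ol S$, then $P_x(W(n)=w)>0$ for some $n$.
\end{itemize}

We will use the inequality
\begin{equation}\label{e:conv}
e^{\lambda r}\le1-\lambda+\lambda e^r,\qquad\text{with equality only for }r=0 .
\end{equation}
By (iii), it shows that $\gamma(\lambda\theta)<1$ for $\theta\in\Gamma\setminus\{0\}$.

\subsection{Parameters of the axes and tail asymptotics}

Let $\sigma=\inf\{n\ge1;\ W_2(n)=0\}$, and define
\[
\kappa_j(s)=E_{(\infty,j)}\big(e^{sW_1(\sigma)};\sigma<\infty\big),\qquad
a_1=\sup\{s\ge0;\ \kappa_j(s)\le1\text{ for all }j\in\Z_+\}.
\]
By convexity and Fatou's lemma, $\kappa_j(s)\le1$ for every finite $s\in[0,a_1]$. Define $a_2$ by exchanging the coordinates, and let $a=(a_1,a_2)$.

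Let $L$ have distribution $\nu$, let $\varphi(\theta)=E(e^{\br{\theta,L}})$, and let $\D$ be the interior of $\{\theta;\ \varphi(\theta)<\infty\}$. A direction is a nonzero vector of $\R^2$.

\begin{definition}
The distribution of an $S$-valued random vector $Z$ has a \emph{light tail} if $E(e^{\br{\theta,Z}})<\infty$ for some $\theta>0$. It has a \emph{decay rate in direction $c$} if $-t^{-1}\log P(\br{c,Z}\ge t)$ converges in $[0,\infty]$ as $t\to\infty$.
\end{definition}

For any real random variable $\xi$, Markov's inequality and integration by parts give
\begin{equation}\label{e:limsup}
\limsup_{t\to\infty}\frac1t\log P(\xi\ge t)=-\sup\{\alpha\ge0;\ E(e^{\alpha\xi})<\infty\}.
\end{equation}
The existence of a decay rate is thus a question about the lower limit.

\subsection{Reflecting random walk}

Split $S$ into $S_0=\{0\}$, $S_1=\{(i,0);\ i\ge1\}$, $S_2=\{(0,i);\ i\ge1\}$ and $S_+=\{x\in S;\ x>0\}$. Let $X^{(0)},X^{(1)},X^{(2)}$ and $X^{(+)}=X$ be \emph{arbitrary} random vectors in $\Z^2$. We call the chain a \emph{reflecting random walk} if
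\[
p(x,y)=P([x+X^{(k)}]_+=y),\qquad x\in S_k,\quad k\in\{0,1,2,+\}.
\]
Let $\gamma_k(\theta)=E(e^{\br{\theta,X^{(k)}}})$. The double $M/G/1$-type process of \cite{KM} is the case in which $x+X^{(k)}\ge0$ for all $k$ and all $x\in S_k$. The following lemma is proved in Appendix A.

\begin{lemma}\label{l:rw}
Consider a reflecting random walk that satisfies {\rm(i)}.
\begin{itemize}
\item[\rm(a)] Conditions {\rm(ii)} and {\rm(iv)} hold, and $M=\{\theta;\ E(e^{\br{\theta,[X^{(k)}]_+}})<\infty\text{ for all }k\}$.
\item[\rm(b)] If the random walk with step $X$ is irreducible, $P(X^{(1)}_2>0)>0$ and $P(X^{(2)}_1>0)>0$, then {\rm(iii)} and {\rm(v)} hold.
\item[\rm(c)] If, in addition, the process is of double $M/G/1$-type, then
\begin{equation}\label{e:ak}
a_k=\sup\{\theta_k;\ \gamma(\theta)\le1,\ \gamma_k(\theta)\le1\},\qquad k=1,2 .
\end{equation}
\end{itemize}
\end{lemma}

The conditions of \cite{KM} imply those of (b), and under them $a_k$ is the number denoted there by $\theta_k^{(k,{\rm c})}$.

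\section{Convergence domain and main results}

The answers are expressed through the convex sets
\[
K^*=\{\theta\in\Gamma;\ \theta\le a\},\qquad K=K^*\cap M .
\]
For $A\subset\R^2$, let $\ol A$ be its closure and let $A_{\max}=\{\theta;\ \theta<\theta'\text{ for some }\theta'\in A\}$. For a direction $c\ge0$ and $k=1,2$, put
\[
\alpha_c=\sup\{\alpha\ge0;\ \alpha c\le\theta\text{ for some }\theta\in K\},\qquad
\tau_k=\sup\{\theta_k;\ \theta\in K\}.
\]
Define $\alpha_c^*$ and $\tau_k^*$ in the same way from $K^*$.

\begin{theorem}\label{t:domain}
Assume {\rm(i)--(iv)}. For every direction $c\ge0$,
\begin{equation}\label{e:param}
\sup\{\alpha\ge0;\ \varphi(\alpha c)<\infty\}=\alpha_c .
\end{equation}
In particular, $\nu$ has a light tail if and only if $K$ contains a positive vector. Moreover,
\begin{equation}\label{e:sand}
K_{\max}\subset\D\subset(K^*\cap\ol M)_{\max}.
\end{equation}
We have $\D=K_{\max}$ if $0$ is an interior point of $M$, or if $\gamma(\theta)<\infty$ for some $\theta<0$, or if $\Gamma\subset M$.
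\end{theorem}

The second alternative holds whenever $X$ is bounded below. Hence Lemma \ref{l:rw} gives the following version of Theorem 3.1 of \cite{KM}, which has no condition on moments or drifts.

\begin{corollary}\label{c:mg1}
For a double $M/G/1$-type process that satisfies {\rm(i)} and the assumptions of Lemma \ref{l:rw}{\rm(b)},
\[
\D=\{\theta;\ \gamma(\theta)\le1,\ \theta\le a,\ \gamma_0(\theta)+\gamma_1(\theta)+\gamma_2(\theta)<\infty\}_{\max},
\]
where $a$ is given by \eqref{e:ak}.
\end{corollary}

We turn to the tail probabilities, first along the axes and then for the marginal distributions.

\begin{theorem}\label{t:axis}
Assume {\rm(i)--(v)} and $\D=K_{\max}$. For $k=1,2$ and $i\in\Z_+$, the sequence
\[
\frac1n\log P(L_k\ge n,\ L_{3-k}=i)
\]
has upper limit $-\tau_k$ and lower limit at least $-\tau_k^*$. It converges to $-\tau_k$ if $\tau_k=\tau_k^*$. It also does so if every $p(x,\cdot)$ has a light tail and has a decay rate in every direction of $\R^2$.
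\end{theorem}

\begin{theorem}\label{t:marg}
Assume {\rm(i)--(iv)}. For every direction $c\ge0$,
\[
-\alpha_c^*\le\liminf_{t\to\infty}\frac1t\log P(\br{c,L}\ge t)\le\limsup_{t\to\infty}\frac1t\log P(\br{c,L}\ge t)=-\alpha_c .
\]
Thus $\nu$ has decay rate $\alpha_c$ if $\alpha_c=\alpha_c^*$. If every $p(x,\cdot)$ has a decay rate in every nonnegative direction, then $\nu$ has decay rate $\alpha_c$ in every direction $c\ge0$.
\end{theorem}

For a reflecting random walk, we can say exactly how much regularity of the jumps is needed. Call a direction $c\ge0$ \emph{jump dominated} if $\beta c\in K^*\setminus\ol M$ for some $\beta>0$. Let
\[
\bar p=\frac14\sum_{x\in\{0,1\}^2}p(x,\cdot).
\]
Up to bounded shifts, this is the mixture of the distributions of the four vectors $[X^{(k)}]_+$.

\begin{theorem}\label{t:iff}
Consider a reflecting random walk that satisfies {\rm(i)}, {\rm(iii)} and $P(X_k<0)>0$ for $k=1,2$. Suppose that $K$ contains a positive vector. Then $\nu$ has a decay rate in every direction $c\ge0$ if and only if $\bar p$ has a decay rate in every jump dominated direction.
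\end{theorem}

\begin{example}\label{ex}
Let $X$ take each of the values $e_1,e_2$ with probability $1/10$, each of $-e_1,-e_2$ with probability $3/10$, and $0$ otherwise. Let $X^{(1)}=(X_1,[X_2]_+)$ and $X^{(2)}=([X_1]_+,X_2)$. Fix $\beta\in(0,\log3)$. Let $X^{(0)}=e_2$ with probability $1/2$, and spread the remaining mass over the points $(2^m,0)$, $m\ge0$, in proportion to $e^{-\beta2^m}$. (A sparse distribution of this kind is used for another purpose in Appendix D of \cite{KM}.) Foster's criterion with $x_1^2+x_2^2$ shows stability.

The function $f(s)=(e^s+3e^{-s}-4)/10$ is nonpositive exactly on $[0,\log3]$, and
\[
\gamma(\theta)=1+f(\theta_1)+f(\theta_2),\qquad\gamma_1(\theta)=1+f(\theta_1)+(e^{\theta_2}-1)/10 .
\]
Hence $a_1=a_2=\log3$ and $[0,\log3]^2\subset K^*$. Since $M=\{\theta;\ \theta_1<\beta\}$, we get
\[
\D=\{\theta;\ \theta_1<\beta,\ \theta_2<\log3\}.
\]
The direction $e_1$ is jump dominated, and $\bar p$ has no decay rate in it. By Theorem \ref{t:iff}, some marginal distribution of $\nu$ has no decay rate. The proof of that theorem shows that $L_1+L_2$ has none.

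This process satisfies conditions (i)--(iv) in the arXiv version of \cite{KM}, while the formula for $\D$ given there does not involve $X^{(0)}$. Theorems 3.1 and 3.3 of that paper therefore need a further hypothesis. The finiteness of $\gamma_0,\gamma_1,\gamma_2$ on $\Gamma$, which is assumed in \cite{IR}, removes the difficulty because it gives $K=K^*$.
\end{example}

\begin{remark}
Condition (iv) cannot be dropped for general chains. In the example, take $X^{(0)}=[X]_+$ instead. From $(i,0)$ with $i\ge2$, let the chain jump to $(2i,0)$ with probability $i^{-2}$, and let it move as before otherwise. The same Lyapunov function shows stability, (ii) and (iii) hold, and $K\supset[0,\log3]^2$. However, $\nu(2^m,0)\ge2^{-m(m-1)}\nu(2,0)$, so $\nu$ does not have a light tail.
\end{remark}

\section{Proofs of the theorems}

We first show that $\varphi$ is finite below $K$, and then prepare the lower bounds for $\nu$. Conditions (i)--(iv) are in force throughout.

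\subsection{Markov additive process and drift inequality}

The following lemma turns the condition $\theta_1\le a_1$ into an estimate that is uniform in the level. It is proved in Appendix B.

\begin{lemma}\label{l:contr}
Let $\theta\in\Gamma$, $0<\theta_1\le a_1$ and $\sup_jE_{(\infty,j)}(e^{\br{\theta,W(1)}})<\infty$. Then
\[
\sup_j\sum_{n=0}^\infty E_{(\infty,j)}(e^{\lambda\br{\theta,W(n)}})<\infty,\qquad
\lim_{n\to\infty}\sup_jE_{(\infty,j)}(e^{\lambda\br{\theta,W(n)}})=0 .
\]
\end{lemma}

\begin{lemma}\label{l:finite}
If $\theta\in K$, then $\varphi(\lambda\theta)<\infty$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ has a positive coordinate. Iterating (iv), we have
\begin{equation}\label{e:iter}
E_x(e^{\br{\theta,L(n)}})\le C^n(1+e^{\br{\theta,x}}),\qquad x\in S .
\end{equation}
Hence $E_x(e^{\br{\theta,W(n)}})\le2C^n$ if $\br{\theta,x}\ge0$. For fixed $n$, the variable $e^{\lambda\br{\theta,W(n)}}$ is therefore uniformly integrable over these $x$.

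Let $\Omega\subset\ol S$ be the set of limits of sequences in $S$ along which $\br{\theta,x}\to\infty$. Each $x\in\Omega$ has $x_k=\infty$ for some $k$ with $\theta_k>0$. If $\theta_1>0$, Fatou's lemma gives $E_{(\infty,j)}(e^{\br{\theta,W(1)}})\le2C$, so Lemma \ref{l:contr} applies. The symmetric statement holds if $\theta_2>0$, and at $(\infty,\infty)$ we use $\gamma(\lambda\theta)<1$. Thus there is an $n$ such that $E_x(e^{\lambda\br{\theta,W(n)}})\le1/4$ for all $x\in\Omega$.

By compactness, continuity in $x$ and uniform integrability, the same expectation is at most $1/2$ for all $x\in S$ with $\br{\theta,x}$ large. For the other states, \eqref{e:iter} bounds $E_x(e^{\lambda\br{\theta,L(n)}})$ by a constant. So $V(x)=e^{\lambda\br{\theta,x}}$ satisfies $E_x(V(L(n)))\le V(x)/2+C$ on $S$. Stationarity and Jensen's inequality give, for all $m$ and $N$,
\[
E(\min(V(L),N))\le E(\min(2^{-m}V(L)+2C,N)).
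\]
Letting $m\to\infty$ and then $N\to\infty$, we get $\varphi(\lambda\theta)\le2C$.
\end{proof}

\subsection{Rate functions and a maximum principle}

For $y\in\R_+^2$, let $B_\ep(y)=y+(-\ep,\ep)^2$, and define
\[
I_-(y)=\sup_{\ep>0}\liminf_{t\to\infty}\frac{-1}t\log\nu(tB_\ep(y)),\qquad
I_+(y)=\sup_{\ep>0}\limsup_{t\to\infty}\frac{-1}t\log\nu(tB_\ep(y)).
\]
Define $I_\uparrow$ as $I_+$, but with $B_\ep(y)=y+(-\ep,\infty)^2$. The three functions take values in $[0,\infty]$, vanish at $0$, and are at most $I_+$. For any one of them, say $I$, put
\[
\Theta(I)=\{\theta;\ \br{\theta,y}\le I(y)\text{ for all }y\in\R_+^2\}.
\]
This is a closed lower set.

A \emph{move} is a pair $(w,q)$ such that $0<q\le P_{(\infty,\infty)}(W(n)=w)$ for some $n\ge1$. If $(w,q)$ and $(w',q')$ are moves, so is their concatenation $(w+w',qq')$. The next lemma is proved in Appendix C.

\begin{lemma}\label{l:move}
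Let $I$ be $I_-$, $I_+$ or $I_\uparrow$.
\begin{itemize}
\item[\rm(a)] If $(w,q)$ is a move, $u\ge0$ and $y,\,y+uw\in\R_+^2$, then $I(y+uw)\le I(y)-u\log q$.
\item[\rm(b)] If $\theta\notin\Gamma$, then $qe^{\br{\theta,w}}>1$ for some move $(w,q)$.
\item[\rm(c)] $I(e_k)\le a_k$ for $k=1,2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l:lift}
Let $I$ be $I_-$, $I_+$ or $I_\uparrow$, and let $\theta\in\Theta(I)$ have a positive coordinate. Then there is a $\theta'\in\Theta(I)\cap K^*$ such that $\theta'\ge\theta$ and $\theta'_k=\theta_k>0$ for some $k$.
\end{lemma}

\begin{proof}
Every vector of $\Theta(I)$ is at most $a$ by Lemma \ref{l:move}(c). It is therefore enough to find $\theta'$ in $\Theta(I)\cap\Gamma$, and we may assume $\theta\notin\Gamma$.

Say that a move \emph{gains} at $\vt$ if $qe^{\br{\vt,w}}>1$. This implies $\br{\vt,w}>0$. Lemma \ref{l:move}(a) with $y=0$ shows that
\begin{equation}\label{e:nogain}
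\text{no move with }w\ge0\text{ gains at a point of }\Theta(I).
\end{equation}
By Lemma \ref{l:move}(b), some move $(w,q)$ gains at $\theta$. After exchanging the coordinates if necessary, we have $\theta_1>0$ and $w_2<0$. Indeed, this is immediate from \eqref{e:nogain} if $\theta>0$. If $\theta_1>0\ge\theta_2$, then $w_2\ge0$ would force $w_1>0$, contrary to \eqref{e:nogain}.

Let $A$ be the set of $s$ such that some move with $w_2<0$ gains at $(\theta_1,s)$. It is a union of open half lines, so $A=(-\infty,s_0)$ with $\theta_2<s_0\le\infty$. Fix $s\in A$, put $\vt=(\theta_1,s)$, and let $(w,q)$ with $w_2<0$ gain at $\vt$.

We first claim that $\vt\in\Theta(I)$. Given $y\in\R_+^2$, let $u\ge0$ be the largest number such that $y'=y+uw\ge0$. If $y'_2=0$, then $\br{\vt,y'}=\br{\theta,y'}\le I(y')$. Otherwise $y'_1=0$ and $w_1<0$. Then $\br{\vt,w}>0$ forces $s<0$, and $\br{\vt,y'}\le0\le I(y')$. In both cases,
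\[
\br{\vt,y}+u\br{\vt,w}\le I(y')\le I(y)-u\log q\le I(y)+u\br{\vt,w},
\]
which proves the claim.

We next claim that no move $(w',q')$ with $w'_2\ge0$ gains at $\vt$. If one did, the concatenation of $w'_2$ copies of $(w,q)$ and $|w_2|$ copies of $(w',q')$ would gain at $\vt$. Its second coordinate is zero, so its first coordinate is positive. This contradicts \eqref{e:nogain}.

By (iii), there is a move with $w'_2>0$, and it gains at $(\theta_1,s)$ for large $s$. Hence $s_0<\infty$. The point $\theta'=(\theta_1,s_0)$ is in the closed set $\Theta(I)$. No move with $w_2<0$ gains at $\theta'$, since $s_0\notin A$. No other move does, by the second claim and continuity in $s$. Thus $\theta'\in\Gamma$ by Lemma \ref{l:move}(b).
\end{proof}

\subsection{Proof of Theorem \ref{t:domain}}

We begin with the inclusions
\begin{equation}\label{e:ThD}
\Theta(I_-)_{\max}\subset\{\theta;\ \varphi(\theta)<\infty\}\subset\Theta(I_-)\cap M .
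\end{equation}
The second follows from Markov's inequality and $\varphi(\theta)\ge\nu(x)E_x(e^{\br{\theta,L(1)}})$. For the first, let $\theta\in\Theta(I_-)$ and $\delta>0$. For each $y\ge0$ with $y_1+y_2=1$, choose $\ep>0$ such that $2\ep|\theta|\le\delta/3$ and $\nu(tB_\ep(y))\le e^{-t\br{\theta,y}+\delta t/3}$ for large $t$. Finitely many of these squares cover the segment, so
\[
\sum_{x_1+x_2=t}\nu(x)e^{\br{\theta,x}}\le Ce^{2\delta t/3}.
\]
Hence $\varphi(\theta_1-\delta,\theta_2-\delta)<\infty$, and \eqref{e:ThD} follows. In particular, $\Theta(I_-)=\ol\D\subset\ol M$.

Lemma \ref{l:finite} gives ``$\ge$'' in \eqref{e:param} and the first inclusion in \eqref{e:sand}. Suppose that $\alpha>0$ and $\varphi(\alpha c)<\infty$, and apply Lemma \ref{l:lift} to $\alpha c\in\Theta(I_-)$. If $\theta'=\alpha c$, then $\alpha c\in K$. Otherwise $\theta'>0$, so $\lambda\theta'<\theta'$, and \eqref{e:ThD} shows that $\lambda\theta'\in M\cap K^*=K$ for every $\lambda$. In both cases $\alpha\le\alpha_c$, which proves \eqref{e:param}.

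Let $\theta\in\D$, and take $\tilde\theta\in\D$ with $\tilde\theta>\theta$. If $\tilde\theta\le0$, then $\theta<0\in K$. Otherwise Lemma \ref{l:lift} gives a $\theta'\in K^*\cap\ol M$ with $\theta'\ge\tilde\theta$. This proves \eqref{e:sand}.

It remains to show that $K^*\cap\ol M\subset\ol K$ in the three listed cases. This is trivial if $\Gamma\subset M$. In the other two cases, $M$ has an interior point $\theta^0\le0$ with $\gamma(\theta^0)<\infty$. For a nonzero $\theta\in K^*\cap\ol M$ and $\delta\in(0,1)$, the vector $(1-\delta)\lambda\theta+\delta\theta^0$ is in $M$ and is at most $a$. It is in $\Gamma$ for small $\delta$, because $\gamma$ is convex and $\gamma(\lambda\theta)<1$. Letting $\delta\downarrow0$ and then $\lambda\uparrow1$ gives $\theta\in\ol K$. \qed

\subsection{Lower bounds from a single jump}

Let $\eta$ be a light tailed distribution on $S$, let $Z$ have distribution $\eta$, and put $M_\eta=\{\theta;\ E(e^{\br{\theta,Z}})<\infty\}$. This is a convex lower set with $0$ in its interior. Call a boundary point $\vt$ \emph{smooth} if $M_\eta$ has only one supporting line at $\vt$. We write this line as $\{\theta;\ \br{\theta,d}=1\}$, and call $d\ge0$ the \emph{normal} at $\vt$. We recall two facts on convex sets in the plane. All but countably many boundary points are smooth. At a smooth point,
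\begin{equation}\label{e:cone}
\br{v,d}<0\quad\text{implies}\quad\vt+hv\in M_\eta\text{ for all small }h>0 .
\end{equation}
The next lemma is a variant of the exposed point argument in the G\"artner--Ellis theorem \cite{DZ}. It is proved in Appendix D.

\begin{lemma}\label{l:conc}
Let $\vt$ be a smooth boundary point of $M_\eta$ with normal $d$. If $\eta$ has a decay rate in direction $\vt$, then, for every $\ep>0$,
\[
\liminf_{t\to\infty}\frac1t\log P(|Z-td|<\ep t)\ge-1 .
\]
\end{lemma}

\begin{lemma}\label{l:reg}
Let $\eta$ be a distribution on $S$ with $\eta\le C\nu$.
\begin{itemize}
\item[\rm(a)] If $\eta$ has decay rate $\beta$ in direction $e_k$, then $\theta_k\le\beta$ for all $\theta\in\Theta(I_\uparrow)$.
\item[\rm(b)] Let $\theta\in\Theta(I_+)$ be nonzero. If $\eta$ has a light tail and has decay rates in all directions near $\theta$, then $\lambda\theta\in M_\eta$.
\end{itemize}
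\end{lemma}

\begin{proof}
Part (a) holds because $I_\uparrow(e_k)\le\beta$. For (b), it is enough to show $\theta\in\ol{M_\eta}$. If this fails, the vectors $\tilde\theta<\theta$ near $\theta$ form an open subset of $\Theta(I_+)\setminus\ol{M_\eta}$. One of them has the form $u\vt$, where $u>1$ and $\vt$ is a smooth boundary point of $M_\eta$. Let $d$ be the normal at $\vt$. Lemma \ref{l:conc} gives $I_+(d)\le1<u=\br{\tilde\theta,d}$, a contradiction.
\end{proof}

The lemma applies to $\eta=p(x,\cdot)\le\nu/\nu(x)$, and therefore also to $\bar p$.

\subsection{Proofs of Theorems \ref{t:axis} and \ref{t:marg}}

\begin{proof}[Proof of Theorem \ref{t:axis}]
We take $k=1$. Let $w$ be one of $\pm e_1,\pm e_2$. By (v) and continuity, each point of the compact set $\{x\in\ol S;\ x+w\in\ol S\}$ has a neighborhood on which $P_x(W(n)=w)$ is bounded away from zero for some $n$. Hence \eqref{e:stat} yields
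\[
|\log\nu(x)-\log\nu(y)|\le C|x-y|,\qquad x,y\in S .
\]
So $I_-(e_1)$ and $I_+(e_1)$ are finite, and they are the lower and upper limits of $-n^{-1}\log\nu(n,i)$. It also follows that $I_\pm(y)\ge y_1I_\pm(e_1)-Cy_2$, that is, $(I_\pm(e_1),-C)\in\Theta(I_\pm)$. Therefore
\[
I_\pm(e_1)=\max\{\theta_1;\ \theta\in\Theta(I_\pm)\}.
\]
Since $\Theta(I_-)=\ol\D$ and $\D=K_{\max}$, we have $I_-(e_1)=\tau_1$. If $I_+(e_1)>0$, Lemma \ref{l:lift} gives a $\theta\in\Theta(I_+)\cap K^*$ with $\theta_1=I_+(e_1)$. Hence $I_+(e_1)\le\tau_1^*$. Under the last assumption of the theorem, Lemma \ref{l:reg}(b) for each $p(x,\cdot)$ gives $\lambda\theta\in K$, and so $I_+(e_1)\le\tau_1$.

This proves the assertions with $\nu(n,i)$ in place of the tail probability. They carry over to $\sum_{m\ge n}\nu(m,i)$, which lies between $\nu(n,i)$ and $1$, and which is $O(e^{-sn})$ for $0<s<\tau_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:marg}]
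The upper limit is given by \eqref{e:limsup} and \eqref{e:param}. Let $\alpha>0$, and suppose that
\begin{equation}\label{e:low}
\liminf_{t\to\infty}\frac1t\log P(\br{c,L}\ge t)<-\alpha .
\end{equation}
We have to show that $\alpha\le\alpha_c^*$, and that $\alpha\le\alpha_c$ under the last assumption. On the set $t(y+(-\ep,\infty)^2)$, we have $\br{c,x}\ge t(\br{c,y}-2\ep|c|)$. So \eqref{e:low} implies $I_\uparrow(y)\ge\alpha\br{c,y}$ for all $y\ge0$. By Lemma \ref{l:lift}, there is a vector
\begin{equation}\label{e:theta}
\theta\in\Theta(I_\uparrow)\cap K^*\quad\text{with}\quad\theta\ge\alpha c .
\end{equation}
Hence $\alpha\le\alpha_c^*$.

Now suppose that $\eta=p(x,\cdot)$ has decay rates in all nonnegative directions. If $\theta$ lies on an axis, Lemma \ref{l:reg}(a) shows that $E_x(e^{\lambda\br{\theta,L(1)}})<\infty$. If $\theta>0$, it shows that both coordinates have positive decay rates, so $\eta$ has a light tail. Lemma \ref{l:reg}(b) then gives the same conclusion, since $\Theta(I_\uparrow)\subset\Theta(I_+)$. As $x$ is arbitrary, $\lambda\theta\in K$ for every $\lambda$, and $\alpha\le\alpha_c$.
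\end{proof}

\subsection{Proof of Theorem \ref{t:iff}}

By Lemma \ref{l:rw}(a), $M=M_{\bar p}$. Since $K$ contains a positive vector, $\bar p$ has a light tail, $a>0$, and $\gamma$ is finite on a square $[0,\ep]^2$. We first observe that, for a nonzero $\theta\in K^*\cap\R_+^2$,
\begin{equation}\label{e:open}
\text{all nonnegative vectors near }\lambda\theta\text{ belong to }K^* .
\end{equation}
Indeed, these vectors lie in the convex hull of $\theta$ and the square. On this polygon, $\gamma$ is continuous by dominated convergence, and we have $\gamma(\lambda\theta)<1$ and $\lambda\theta<a$. By \eqref{e:open}, the jump dominated directions form a relatively open subset of the nonnegative directions.

\medskip\noindent\emph{Sufficiency.}
Assume \eqref{e:low}, and take $\theta$ as in \eqref{e:theta}. If $\theta\in\ol M$, then $\lambda\theta\in M$. Otherwise the direction $\theta$ is jump dominated, and so are the nonnegative directions near it. We then get $\lambda\theta\in M$ from Lemma \ref{l:reg} with $\eta=\bar p$, using (a) if $\theta$ is on an axis and (b) if $\theta>0$. Thus $\lambda\theta\in K$ for every $\lambda$, and $\alpha\le\alpha_c$, as required.

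\medskip\noindent\emph{Necessity.}
Let $Z$ have distribution $\bar p$. We first consider a smooth boundary point $\vt>0$ of $M$ whose direction is jump dominated. By \eqref{e:open}, $\vt$ is an interior point of $K^*$. Put $\xi=\br{\vt,Z}$. The main step is to show that, for some $\delta\in(0,1)$,
\begin{equation}\label{e:one}
P(\br{\vt,L}\ge t)\le C\,E(g(\xi-t)),\qquad\text{where }g(r)=e^{r-\delta|r|}.
\end{equation}
This says that level $t$ can be reached at the optimal cost only through one jump of size close to $t$.

Let $d$ be the normal at $\vt$, and let $U$ be the union of the axes $\{x\in S;\ x_k=0\}$ over those $k$ for which $d_k>0$. If $d_1>0$, choose $v$ with $\br{v,d}<0$ and $v_2>0$. By \eqref{e:cone}, $\vt+hv\in K$ for small $h>0$, and this vector has second coordinate greater than $\vt_2$. Lemma \ref{l:finite} and the symmetric argument for $d_2>0$ give, for small $\delta$,
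\begin{equation}\label{e:U}
\sum_{x\in U}\nu(x)e^{(1+\delta)\br{\vt,x}}<\infty .
\end{equation}

For $z,y\notin U$, let $G(z,y)$ be the expected number of visits to $y$, starting from $z$, before the chain enters $U$. We claim that, for small $\delta$,
\begin{equation}\label{e:G}
\sum_yG(z,y)e^{u\br{\vt,y}}\le Ce^{u\br{\vt,z}},\qquad z\notin U,\quad u=1\pm\delta .
\end{equation}
Put $\theta=(1+2\delta)\vt$, which is in $K^*$ for small $\delta$. If $d>0$, the transitions within $S\setminus U=S_+$ are those of the random walk with step $X$. Then \eqref{e:G} follows from $\gamma(u\vt)<1$.

Otherwise we may assume $d_2=0$. The transitions within $S\setminus U=\{x;\ x_1\ge1\}$ are then those of the Markov additive process. So \eqref{e:G} follows from Lemma \ref{l:contr} once we have checked that $E_{(\infty,j)}(e^{\br{\theta,W(1)}})$ is bounded in $j$.

For $j\ge1$, this expectation is at most $\gamma(\theta)+E(e^{\theta_1X_1})$. By (iii), there is a $j_0\ge1$ with $P(X_2^{(1)}=j_0)>0$. Returns to level $0$ in two steps give
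\[
1\ge\kappa_0(\theta_1)\ge E\big(e^{\theta_1X^{(1)}_1};X^{(1)}_2=j_0\big)\,E\big(e^{\theta_1X_1};X_2\le-j_0\big).
\]
Since also $E(e^{\theta_1X_1};X_2>-j_0)\le e^{\theta_2j_0}\gamma(\theta)$, we have $E(e^{\theta_1X_1})<\infty$.

For $j=0$, consider the convex set $M'=\{\zeta;\ E_{(\infty,0)}(e^{\br{\zeta,W(1)}})<\infty\}$, which contains $M\cap\R_+^2$. Fix $s\in(\vt_1,a_1)$, and fix $w$ with $w_2<0$ and $P(X=w)>0$. Put $r=s|w_1|-\log P(X=w)$. From level $i$, at most $i$ repetitions of the step $w$ lead to level $0$. Hence
\[
1\ge\kappa_0(s)\ge E_{(\infty,0)}\big(e^{sW_1(1)-rW_2(1)}\big),
\]
and $(s,-r)\in M'$. Suppose that $\vt$ is not an interior point of $M'$. Then $M'$ has a supporting line at $\vt$. Because $\vt>0$, this line also supports $M$, so it is the line $\zeta_1=\vt_1$. This is impossible, since $M'$ contains both $0$ and $(s,-r)$. Thus $\theta\in M'$ for small $\delta$, and \eqref{e:G} is proved.

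We now use the standard censoring formula, which is also used in \cite{KM}:
\[
\nu(y)=\sum_{x\in U}\sum_{z\notin U}\nu(x)p(x,z)G(z,y),\qquad y\notin U .
\]
Since $g(r)=\min(e^{(1-\delta)r},e^{(1+\delta)r})$, Markov's inequality and \eqref{e:G} give
\[
P(\br{\vt,L}\ge t)\le\sum_{x\in U}\nu(x)\Big(g(\br{\vt,x}-t)+C\,E_x\big(g(\br{\vt,L(1)}-t)\big)\Big).
\]
The function $g$ is increasing, and $g(r+r')\le e^{(1+\delta)r'}g(r)$ for $r'\ge0$. For $x\in S_k$, let $x'$ be the point of $\{0,1\}^2$ in $S_k$. Then $[x+X^{(k)}]_+\le x+[x'+X^{(k)}]_+$. Hence the term in large parentheses is at most $Ce^{(1+\delta)\br{\vt,x}}E(g(\xi-t))$, and \eqref{e:U} yields \eqref{e:one}.

Suppose that $\bar p$ has no decay rate in direction $\vt$. By \eqref{e:limsup}, $t^{-1}\log P(\xi\ge t)$ has upper limit $-1$. So there are $b>0$ and $t_m\to\infty$ with $P(\xi\ge t_m)\le e^{-(1+3b)t_m}$. Take $t=(1+b)t_m$. If $|\xi-t|\le bt_m$, then $t_m\le\xi\le(1+2b)t_m$. Otherwise $\xi+t\le(3+2/b)|\xi-t|$. With $\delta'=\delta/(3+2/b)$, we obtain
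\[
e^tE(g(\xi-t))=E\big(e^{\xi-\delta|\xi-t|}\big)\le e^{-bt_m}+e^{-\delta't}E\big(e^{(1-\delta')\xi}\big),
\]
and the last expectation is finite. By \eqref{e:one}, the lower limit of $t^{-1}\log P(\br{\vt,L}\ge t)$ is less than $-1$. Its upper limit is at least $-1$, because $\bar p\le C\nu$. Thus $\nu$ has no decay rate in direction $\vt$.

Finally, assume that $\nu$ has decay rates in all nonnegative directions. Let $\vt^0$ be the boundary point of $M$ in an arbitrary jump dominated direction. Choose smooth boundary points $\vt^m>0$ with jump dominated directions such that $\vt^m\to\vt^0$. Their normals $d^m$ are bounded, because $0$ is interior to $M$, and so $\br{\vt^0,d^m}\to1$. We have just shown that $\bar p$ has a decay rate in each direction $\vt^m$. Lemma \ref{l:conc} therefore gives, for large $m$,
\[
\liminf_{t\to\infty}\frac1t\log P(\br{\vt^0,Z}\ge t)\ge-\frac1{\br{\vt^0,d^m}} .
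\]
Letting $m\to\infty$ and using \eqref{e:limsup}, we see that $\bar p$ has a decay rate in direction $\vt^0$. \qed

\section{Application to a network with batch services}

Consider two nodes at which batches $B=(B_1,B_2)\in\Z_+^2$ arrive at rate $r_0>0$. At rate $r_k>0$, node $k$ draws a service capacity $N_k\ge1$ and completes $\min(N_k,x_k)$ of the $x_k$ customers present. Each of them independently joins the other node with probability $p_k\in[0,1)$, and leaves otherwise. The distributions of $B$, $N_1$ and $N_2$ are arbitrary, except that $P(B_k>0)>0$ for $k=1,2$. The network in Section 5 of \cite{KM} has $N_1=N_2=1$ and a batch $B$ with all exponential moments.

We normalize $r_0+r_1+r_2=1$ and pass to the uniformized chain, which has the same stationary distribution. Conditions (ii) and (iii) are clear. With
\[
u_k(\theta)=e^{-\theta_k}(1-p_k+p_ke^{\theta_{3-k}}),
\]
we have, for $x\in\ol S$,
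\begin{equation}\label{e:net}
E_x(e^{\br{\theta,W(1)}})=r_0E(e^{\br{\theta,B}})+\sum_{k=1}^2r_kE\big(u_k(\theta)^{\min(N_k,x_k)}\big).
\end{equation}
The value at $x=(\infty,\infty)$ is $\gamma(\theta)$. Put
\[
b_k=\sup\{\theta_k;\ \gamma(\theta)\le1,\ u_{3-k}(\theta)\ge1\},\qquad k=1,2 .
\]

\begin{proposition}
If the network satisfies {\rm(i)}, then
\[
K=K^*=\{\theta;\ \gamma(\theta)\le1,\ \theta_1\le b_1,\ \theta_2\le b_2\}.
\]
Moreover, $\D=K_{\max}$, and $\nu$ has decay rate $\alpha_c$ in every direction $c\ge0$.
\end{proposition}

\begin{proof}
Since $u^{\min(N,x)}\le1+u^N$, the expression \eqref{e:net} is at most $2$ for $\theta\in\Gamma$. Hence (iv) holds, $\Gamma\subset M$ and $K=K^*$. By Theorems \ref{t:domain} and \ref{t:marg}, it only remains to identify $K^*$.

At $x=(\infty,j)$, the expression \eqref{e:net} is at most $\gamma(\theta)$ if $u_2(\theta)\ge1$, and equals $\gamma(\theta)$ if $u_2(\theta)=1$. So $e^{\br{\theta,W(n)}}$ is a supermartingale if $\theta\in\Gamma$ and $u_2(\theta)\ge1$. Stopping it at $\sigma$ gives $\kappa_j(\theta_1)\le1$. Thus $0\le b_1\le a_1$.

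Conversely, let $\theta\in K^*$ with $\theta_1>0$. If $u_2(\lambda\theta)\ge1$, then $\lambda\theta_1\le b_1$. Otherwise, decrease the second coordinate of $\lambda\theta$ until a point $\vt$ with $u_2(\vt)=1$ is reached. Since $W_2(n)\ge0$ under $P_{(\infty,0)}$, Lemma \ref{l:contr} gives
\[
\gamma(\vt)^n=E_{(\infty,0)}(e^{\br{\vt,W(n)}})\le E_{(\infty,0)}(e^{\lambda\br{\theta,W(n)}})\to0 .
\]
So $\vt\in\Gamma$, and again $\lambda\theta_1\le b_1$. Hence $\theta_1\le b_1$. The second coordinate is treated in the same way.
\end{proof}

In this network, no regularity of the batch distributions is needed, because the batches that leave the boundary also occur in the interior.

\section{Concluding remarks}

We have dealt with rough asymptotics only. Under (ii), there can be no finite list of exact asymptotic forms like those in \cite{IR}. Two independent birth and death processes with convergent rates already give $\nu(i,j)$ proportional to $\rho^{i+j}h(i)$, for any $\rho\in(0,1)$ and any positive $h$ with $h(i+1)/h(i)\to1$.

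Three questions are not settled here. First, when none of the three alternatives in Theorem \ref{t:domain} holds, \eqref{e:param} still determines $\D$ in the positive quadrant, but elsewhere we only have \eqref{e:sand}. Secondly, when $\nu$ does not have a light tail, our conditions for the existence of decay rates are only sufficient. Thirdly, Lemma \ref{l:lift} relies on the geometry of the plane, and we make no claim for higher dimensions.

\appendix

\section{Proof of Lemma \ref{l:rw}}

(a) The jump at $x\in S_k$ is the coordinatewise maximum of $X^{(k)}$ and $-x$, which gives (ii). The formula for $M$ follows from $|[x+X^{(k)}]_+-[X^{(k)}]_+|\le|x|$.

Let $\theta\in\Gamma\cap M$ and $x\in S_k$, and write $Y=[x+X^{(k)}]_+$ and $Y_0=[X^{(k)}]_+$. Condition (iv) is trivial if $\theta\le0$. If $\theta\ge0$, it follows from $Y\le x+Y_0$. By symmetry, it remains to treat $\theta_1>0>\theta_2$. If $x_1=0$, then $\br{\theta,Y}\le\br{\theta,Y_0}$. If $x_2=0$, then $\br{\theta,Y}\le\br{\theta,x}+\br{\theta,Y_0}$. If $x>0$, then $\br{\theta,Y}\le0$ when $x_1+X_1\le0$, and $\br{\theta,Y}\le\br{\theta,x+X}$ otherwise. In this last case, $E(e^{\br{\theta,Y}})\le1+\gamma(\theta)e^{\br{\theta,x}}$. Thus (iv) holds.

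(b) Condition (v) holds by assumption for $x\in S$ and for $x=(\infty,\infty)$. From $(\infty,j)$, arbitrarily high levels can be reached. At all sufficiently high levels, each of the displacements $\pm e_1,\pm e_2$ is realized by a path that avoids level $0$. Finally, any level can be reached from arbitrarily high ones by repeating a value of $X$ with negative second coordinate. This and the symmetric argument prove (v), and (v) implies (iii).

(c) Take $k=1$. If $\gamma(\theta)\le1$ and $\gamma_1(\theta)\le1$, then $e^{\br{\theta,W(n)}}$ is a supermartingale under $P_{(\infty,j)}$, so $\kappa_j(\theta_1)\le1$ for all $j$. Conversely, let $\kappa_0(s)\le1$. Let $\sigma'$ be the first time that $W_2=-1$, and put $z=E_{(\infty,1)}(e^{sW_1(\sigma')};\sigma'<\infty)>0$. The level decreases by at most one in each step, so the strong Markov property gives
\[
\kappa_0(s)=E\big(e^{sX_1^{(1)}}z^{X_2^{(1)}}\big),\qquad z=E\big(e^{sX_1}z^{X_2+1}\big).
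\]
The first identity shows that $z<\infty$ and $\gamma_1(s,\log z)\le1$. The second shows that $\gamma(s,\log z)=1$. \qed

\section{Proof of Lemma \ref{l:contr}}

We first show that $\kappa_j(\lambda\theta_1)<1$ for every $j$. Since $\kappa_j(0)\le1$ and $\kappa_j(\theta_1)\le1$, this follows from \eqref{e:conv} unless $\sigma<\infty$ and $W_1(\sigma)=0$ almost surely. In that case, level $j$ is recurrent, and $W_1=0$ at each return to it.

By (iii), $X$ has two linearly independent values $v,v'$. By (ii), both are possible steps at all high levels, and such levels can be reached from $j$ by (iii). The integer combination $v'_2v-v_2v'$ has second coordinate zero and first coordinate nonzero. Separating its positive and negative coefficients, we get two paths, one of them possibly empty. They start from the same high level and end at the same level, but their horizontal displacements differ. By recurrence, both can be continued by the same path back to level $j$. This is a contradiction.

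Define the nonnegative matrix
\[
T(j,j')=E_{(\infty,j)}\big(e^{\lambda\br{\theta,W(1)}};\ j+W_2(1)=j'\big),
\]
so that $T^n\mathbf1(j)=E_{(\infty,j)}(e^{\lambda\br{\theta,W(n)}})$. The factor involving $\theta_2$ equals one on a path that returns to its initial level. Hence
\[
\sum_{n\ge0}T^n(j,j)=\frac1{1-\kappa_j(\lambda\theta_1)}<\infty .
\]
The row sums of $T$ are bounded, and by uniform integrability they tend to $\gamma(\lambda\theta)<1$. Choose $\rho<1$ and a finite set $F$ outside which they are at most $\rho$.

Let $Q$ be obtained from $T$ by setting the columns in $F$ to zero. Then $Q^n\mathbf1\le C\rho^{n-1}$ for $n\ge1$. So $\sum_nQ^n$ and $R=\sum_nQ^n(T-Q)$ have bounded row sums. The columns of $R$ outside $F$ vanish. Its restriction $R_F$ to $F\times F$ satisfies $\sum_mR_F^m(j,j)=\sum_nT^n(j,j)<\infty$ for $j\in F$. Thus every irreducible diagonal block of $R_F$ has Perron root less than one, and $\sum_mR_F^m$ is finite. It follows that
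\[
H=\sum_{n\ge0}T^n\mathbf1=\sum_{m\ge0}R^m\sum_{n\ge0}Q^n\mathbf1
\]
is bounded, say by $C$. Finally, $TH=H-\mathbf1\le(1-1/C)H$, and so $T^n\mathbf1\le T^nH\le C(1-1/C)^n$. \qed

\section{Proof of Lemma \ref{l:move}}

(a) Fix $q'\in(0,q)$. By continuity and \eqref{e:stat}, there is an $N$ such that $\nu(x+w)\ge q'\nu(x)$ for all $x\ge(N,N)$. By (iii), for each point $x$ of $\ol S$ there are $n$ and $v$ with $P_x(W(n)=v)>0$ and $x+v\ge(N,N)$. Both properties persist in a neighborhood of $x$, with the probability bounded away from zero. By compactness, there are $\delta>0$ and an integer $r$ such that every $x\in S$ has a partner $x'\ge(N,N)$ with $|x'-x|\le r$ and $\nu(x')\ge\delta\nu(x)$.

Let $x\in S\cap tB_\ep(y)$, for either choice of $B_\ep$. Let $m$ be the largest integer in $[0,ut]$ with $x'+mw\ge(N,N)$, and put $x''=x'+mw$. Then $\nu(x'')\ge\delta(q')^{ut}\nu(x)$. If $m+1\le ut$, there is a $k$ with $w_k\le-1$ and $x'_k+(m+1)w_k<N$. Since $y_k\ge u|w_k|$, we have $x'_k\ge ut|w_k|-\ep t-r$. So, in all cases,
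\[
0\le ut-m\le\ep t+r+N+1 .
\]
Hence $x''\in tB_{\ep'}(y+uw)$ for large $t$, where $\ep'=(|w|+2)\ep$. At most $(2r+1)^2(ut+1)$ states $x$ give the same $x''$. Therefore
\[
\nu(tB_{\ep'}(y+uw))\ge\frac{\delta(q')^{ut}}{(2r+1)^2(ut+1)}\,\nu(tB_\ep(y)).
\]
Take logarithms, divide by $t$, and let $t\to\infty$, $\ep\downarrow0$ and $q'\uparrow q$, in this order.

(b) There is a finite set $F$ with $E(e^{\br{\theta,X}};X\in F)=\rho>1$. Paths of $n$ steps from $F$ have $O(n^2)$ possible end points $w$. The sum of $P_{(\infty,\infty)}(W(n)=w)e^{\br{\theta,w}}$ over these points is at least $\rho^n$. For large $n$, one term exceeds $1$.

(c) Let $s>a_1$, so that $\kappa_j(s)>1$ for some $j$. Choose a finite set of values of $(\sigma,W_1(\sigma))$ that contributes $\rho>1$ to $\kappa_j(s)$. A sequence of $\ell$ such excursions has total weight $\rho^\ell$, and it has $O(\ell^2)$ possible pairs of duration and displacement. Hence there are $n$ and $m$ with
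\[
P_{(\infty,j)}(W(n)=(m,0))>e^{-sm},
\]
and necessarily $m\ge1$. By continuity and \eqref{e:stat}, $\nu(i+m,j)\ge e^{-sm}\nu(i,j)$ for all large $i$. Since $\nu$ is positive, iteration gives $I(e_1)\le I_+(e_1)\le s$. The case $k=2$ is symmetric. \qed

\section{Proof of Lemma \ref{l:conc}}

By \eqref{e:limsup} and the assumption, $t^{-1}\log P(\br{\vt,Z}\ge t)\to-1$. Let $v\ne0$ be orthogonal to $d$. The linear forms $\br{\vt,y}$ and $\br{v,y}$ are independent, and they take the values $1$ and $0$ at $y=d$. So there is an $\ep'>0$ such that every $y$ in
\[
A=\{y\in\R^2;\ \br{\vt,y}\ge1,\ |y-d|\ge\ep\}
\]
satisfies $\br{\vt,y}\ge1+\ep'$ or $|\br{v,y}|\ge\ep'$. For small $h>0$, the three vectors
\[
(1-h)\vt,\qquad(1-h\ep'/2)\vt+hv,\qquad(1-h\ep'/2)\vt-hv
\]
belong to $M_\eta$ by \eqref{e:cone}. For each $y\in A$, one of them has inner product with $y$ at least $\min((1-h)(1+\ep'),\,1+h\ep'/2)$. For small $h$, this number equals $1+\delta$ with $\delta>0$. Markov's inequality now gives $P(Z\in tA)\le Ce^{-(1+\delta)t}$. Subtracting this from $P(\br{\vt,Z}\ge t)$ proves the lemma. \qed

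\end{document}
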